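\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propn}[thm]{Proposition}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}

\title{Excluded minors and minor testing\\ for alternating dimaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the structure of the alternating dimaps that exclude a fixed minor $H$. If $D$ is connected and has no minor $H$, then either $D$ has smaller genus than $H$ or, once its triloops are removed, its bicubic map consists of a bounded number of ladders and a bounded number of other vertices. We deduce a grid theorem that holds in every genus. We also give an algorithm that decides whether $H$ is a minor of $D$ in time $h(|H|)\,|D|$, with $h$ computable, and we show that the connected members of any minor-closed class can be recognised in linear time. When $H$ is part of the input, minor testing is NP-complete.
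\end{abstract}

\section{Introduction}

Robertson and Seymour answered three basic questions about a fixed graph $H$. Their grid theorem says what forces a minor $H$ when $H$ is planar \cite{rs5}. Their structure theorem describes the graphs with no minor $H$ \cite{rs16}. Their algorithm tests for $H$ in polynomial time \cite{rs13}.

In this paper we answer the same three questions for alternating dimaps, in every genus. An \textit{alternating dimap} is a digraph without isolated vertices, with each component cellularly embedded in its own oriented surface, such that incoming and outgoing edges alternate around every vertex. Farr \cite{farr} defined three minor operations on these objects, which are permuted by Tutte's triality, and characterised bounded genus by excluded minors. He also showed that the operations do not commute. A minor therefore cannot be specified just by saying which operation is applied to which edge, and it is not evident that there is any efficient test for a given minor.

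The structure turns out to be much simpler than for graphs. In \S\ref{sec:structure} we prove that a connected alternating dimap can avoid $H$ in only two ways: it has smaller genus than $H$, or it is built from a bounded number of vertices and ladders by adding triloops (Theorem~\ref{thm:structure}). The proof uses a universal family of minors, found in \S\ref{sec:flowers}, and a list of configurations that lead to this family, given in \S\ref{sec:arrays}.

In \S\ref{sec:width} we define a minor-monotone \textit{width}, and show that every connected alternating dimap of large width contains all small alternating dimaps of at most its own genus (Theorem~\ref{thm:grid}). In \S\ref{sec:testing} we test for a fixed minor in linear time, by one algorithm that serves for all $H$ (Theorem~\ref{thm:testing}). Our bounds are computable, but they come from Ramsey's and Kruskal's theorems and we do not estimate them.

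\subsection{History and related work}

Alternating dimaps and their bicubic maps go back to Tutte \cite{tutte}. After Farr's work, Yow, Farr and Morgan \cite{yfm} gave excluded minor characterisations of some classes of genus zero on which Tutte invariants are well defined. We know of no earlier structure theorem or polynomial-time minor test for alternating dimaps. For other operations that split off pairs of edges, see the recent algorithm for tour graphs in \cite{bgmmw}.

Several of our tools come from elsewhere. We represent hypermaps by bipartite ribbon graphs, as Walsh did \cite{walsh}. Our safe folds are dipole cancellations \cite{fg}, and resemble the contractions in bipartite minors \cite{cknns}. Removing digons and shortening ladders is the method by which Gurau and Schaeffer \cite{gs} classified coloured graphs of given degree. Our width adapts the pairings of Bonzom, Lionni and Rivasseau \cite{blr}, but it ignores the colours, which is essential here. The Ramsey arguments are in the spirit of those for permutation patterns \cite{hv}. The saturation argument in \S\ref{sec:testing} follows the backward search for well-structured systems \cite{acjt}.

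\subsection{Definitions and notation}

We write $|D|$ for the number of edges of an alternating dimap $D$, and $\gamma(D)$ for its genus, summed over components. Minors are taken up to isomorphism.

The \textit{bicubic map} $B(D)$ has a black and a white vertex for each edge $e$ of $D$, representing its head and tail. The black vertex of $e$ is joined to the white vertices of $e$, of the left successor of $e$ and of the right successor of $e$, by edges of colours 1, 2 and 3 respectively. Every properly 3-edge-coloured cubic graph with a black and white bipartition arises in this way, and we identify $D$ with $B(D)$.

To \textit{reduce} an edge $bw$ of $B(D)$, delete $b$ and $w$ and, for each colour in which they are not adjacent, join the two loose ends of that colour. The three reductions of $e$ in \cite{farr} are the reductions of the three edges at its black vertex. A \textit{minor} is the result of a sequence of reductions.

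A \textit{digon} is a pair of vertices of $B(D)$ joined by at least two edges. Digons correspond to the triloops of \cite{farr}. We \textit{remove} a digon by reducing one of these edges, and the inverse operation \textit{inserts} a digon. A \textit{core} of a connected $D$ is obtained by removing digons until there are none, or only two vertices are left. It is connected and has the same genus as $D$.

Let $m_i$ send each black vertex to its neighbour in colour $i$. For a cyclic shift $(i,j,k)$ of $(1,2,3)$, put $\alpha=m_i^{-1}m_j$ and $\beta=m_k^{-1}m_i$. The $i$-th \textit{view} of $D$ is the bipartite ribbon graph whose edges are the black vertices of $B(D)$ and whose vertices, with their rotations, are the cycles of $\alpha$ and of $\beta$. Its faces are the cycles of $\beta\alpha$. We also regard its edges as the edges of colour $i$ in $B(D)$, and its corners as the edges of the other two colours. Each view has the same components and genus as $D$. The three views use the three pairs chosen from $m_1^{-1}m_2$, $m_2^{-1}m_3$ and $m_3^{-1}m_1$. There is no digon precisely when a view has no vertex of degree 1 and no face of length 2.

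In the $i$-th view, reducing an edge of colour $i$ is \textit{deletion}, with isolated vertices discarded. So no reduction increases the genus. Reducing a corner is a \textit{fold}. If $f$ follows $e$ in the rotation at a vertex, then folding $(e,f)$ replaces them there by one edge $m$, and changes the rotations at their other ends by the rule
\begin{equation}\label{eq:fold}
(eX)(fY)\longrightarrow(mXY),\qquad (eXfY)\longrightarrow(mX)(Y).
\end{equation}
Here $X$ and $Y$ are sequences of edges. The rule is the same at $\alpha$-vertices and $\beta$-vertices, so we may exchange their roles. A fold of the first kind is \textit{safe}: it preserves connectivity and, by Euler's formula, genus.

A path is \textit{bare} if its internal vertices have degree 2; its ends may coincide. We use the following facts about a connected ribbon graph.
\begin{itemize}
\item[(F1)] If the genus is at least $g$, any spanning tree extends by $2g$ edges to a subgraph of genus $g$ with one face. Indeed, a one-face spanning subgraph of less than full genus has two crossing chords in its face, and we can add them.
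\item[(F2)] A bare path of length at least 3 can be shortened by two: fold at an internal vertex and delete the resulting leaf. An end of a bare path of length at least 2 can be \textit{slid} along a neighbouring edge to the next corner of a face. This is a safe fold, and shortens the path by one.
\item[(F3)] Let $K$ be a connected subgraph that meets the other edges only at $\alpha$-vertices. While $K$ has two $\alpha$-vertices, some $\beta$-vertex of $K$ has a safe fold. So all $\alpha$-vertices of $K$ can be merged into one. Consecutive edges outside $K$ stay consecutive.
\end{itemize}

\subsection{Ladders}

A \textit{ladder} in $B(D)$ consists of disjoint edges $b_1w_1,\dots,b_nw_n$, its \textit{rungs}, and edges $b_iw_{i+1}$ and $b_{i+1}w_i$ for $0<i<n$. These two edges form \textit{cut} $i$, whose \textit{type} is the ordered pair of their colours. Cuts $0$ and $n$ consist in the same way of the remaining edges at the first and last rungs.

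Proper colouring leaves two possibilities. Either all cuts have the same type, with two different colours, and we call the ladder \textit{twisted}; or each cut $i$ has a single colour $c_i$, with $c_i\ne c_{i+1}$. In the view of their colour, the rungs of a twisted ladder are parallel edges with the same cyclic order at both ends.

Suppose that cuts $0$ and $n$ have the same type and lead out of the ladder. To \textit{excise} the ladder is to delete its vertices and join these two cuts into one.

A vertex is \textit{inner} if it lies on the middle rung of a ladder with five rungs. That rung is then the only edge at the vertex that lies in two 4-cycles. We write $t(D)$ for the number of vertices of $B(D)$ that are not inner. If $D$ is connected, its inner vertices form at most $\max\{t(D),1\}$ disjoint ladders.

\begin{lemma}\label{lem:ladder}
(a) Excising a ladder gives a minor.

(b) Let $D$ be connected, with no digon and with $\gamma(D)\ge g$. If $D$ has a ladder with $2g+30$ rungs, then it has a smaller minor $D'$ that is connected, has no digon, and satisfies $\gamma(D')\ge g$ and $t(D')\ge t(D)$.
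\end{lemma}

\begin{proof}
(a) In a twisted ladder, reduce the rungs. Otherwise reduce $b_iw_{i+1}$, where $0<i<n$. If $c_{i-1}\neq c_{i+1}$, this replaces rungs $i$ and $i+1$ by the one rung $b_{i+1}w_i$. If $c_{i-1}=c_{i+1}$, it makes $b_{i+1},w_i$ a digon, whose removal excises both rungs. The end cuts keep their colour, and so we are never left with just one rung. Repeat until none is left.

(b) We shorten the ladder near its middle. This creates no digon, and does not change the surroundings of any vertex that is not inner. If the ladder is twisted, excise one rung. Then $2g+1$ of the remaining rungs form a subgraph of genus $g$ in one view. Otherwise choose $h<i$ among four central cuts with $c_h=c_i$, and shorten at cut $i$ as in (a). The cycle through $b_i$ that avoids colour $c_i$ is confined between cuts $h$ and $i$, so it misses $w_{i+1}$. In the view of colour $c_i$ we are therefore deleting an edge between two different faces, which preserves connectivity and genus.
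\end{proof}

\section{Flowers}\label{sec:flowers}

In \S\S\ref{sec:flowers}--\ref{sec:structure} we fix $H$ and put $g=\gamma(H)$. A quantity is \textit{bounded} if it is at most a number computable from $H$ and from bounds already obtained. \textit{Many} means more than a suitable such number. When we work in one view of $D$, we take $H$ in the same view.

A \textit{petal} at a vertex $u$ is a closed bare path of length at least 4 whose two ends are consecutive at $u$. In the next lemma, $K$ may be a single vertex with one corner.

\begin{lemma}\label{lem:flower}
Let $K$ be a connected bipartite ribbon graph of genus $g$ with one face. If enough petals of length $4$ are placed side by side in one corner of $K$, the result has a minor $H$.
\end{lemma}

\begin{proof}
By joining the components of $H$ with bridges, we may assume that $H$ is connected.

Suppose that some connected ribbon graph carries a long row of petals in a corner $z$ of its face $\Phi$. We claim that, at the cost of some petals, we can add a path across $\Phi$ between any two corners, of any length $\ell\ge1$ allowed by the bipartition. Two neighbouring petals of lengths $a$ and $b$ give one of length $a+b-2$: fold their neighbouring edges and delete the new edge. With (F2), this lets us replace the last few petals by a closed bare path of any even length. Let the two corners be at distances $r\le s$ from $z$ along $\Phi$. Take a closed path of length $\ell+r+s$, and slide one end $s$ steps and the other $r$ steps. This proves the claim.

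In particular we can add a pendant edge, by adding a closed path of length 2 and deleting one of its edges. We can also subdivide an edge of $\Phi$ an even number of times, by adding a parallel path and deleting the edge.

Draw $K$ and $H$ on the same oriented surface in general position, joining them by an arc if they are disjoint. Make the crossings into vertices, and subdivide edges so that the bipartitions of $K$ and $H$ extend to the union $J$. Starting from $K$, we first obtain its subdivision in $J$, and then, by adding pendant edges, a one-face spanning subgraph of $J$. The other edges of $J$ are non-crossing chords of this face. Add them in turn, always taking one that cuts off no unused chord from $z$. This gives $J$. Finally delete everything outside the subdivision of $H$, and shorten its paths by (F2).
\end{proof}

A \textit{twisted triple} at $u$ consists of three consecutive edges at $u$ that go to a vertex of degree 3 and have the same cyclic order there. A \textit{bud} is a petal or a twisted triple.

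\begin{lemma}\label{lem:buds}
A ribbon graph consisting of a connected subgraph $K$ of genus at least $g$, and many buds at vertices of $K$, has a minor $H$.
\end{lemma}

\begin{proof}
We may assume that the buds are all of one kind and all at $\alpha$-vertices. By (F1) and (F3), we may assume that $K$ has genus $g$, one face and one $\alpha$-vertex $u$. Delete the $\beta$-vertices of degree 1. Euler's formula now shows that $K$ has at most $4g$ edges, so many buds lie in one corner.

Three neighbouring twisted triples give a petal. To see this, let them appear at $u$ as $a_1a_2a_3b_1b_2b_3c_1c_2c_3$, with other ends $(a_1a_2a_3)$, $(b_1b_2b_3)$ and $(c_1c_2c_3)$. Apply (\ref{eq:fold}) as follows.
\[
\begin{array}{lll}
\text{operation}&\text{edges at }u&\text{other vertices}\\ \hline
\text{fold }(a_3,b_1)\text{ to }m&a_1a_2\,m\,b_2b_3c_1c_2c_3&(m\,a_1a_2b_2b_3)(c_1c_2c_3)\\
\text{fold }(a_2,b_2)\text{ to }n&a_1b_3c_1c_2c_3&(m\,a_1n\,b_3)(n\,m)(c_1c_2c_3)\\
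\text{fold }(b_3,c_1)\text{ to }k&a_1k\,c_2c_3&(k\,m\,a_1n\,c_2c_3)(n\,m)\\
\text{delete }k&a_1c_2c_3&(m\,a_1n\,c_2c_3)(n\,m)\\
\text{fold }(a_1,c_2)\text{ to }j&j\,c_3&(j\,n)(n\,m)(c_3m)
\end{array}
\]
So we may assume that the buds are petals, and by (F2) that they have length 4. Now apply Lemma~\ref{lem:flower}. There are finitely many choices for $K$ and the corner, and for each of them a sufficient number of petals can be found by trial.
\end{proof}

\section{Arrays}\label{sec:arrays}

\noindent\textbf{Definition}

An \textit{array} in a ribbon graph consists of a bounded set of vertices, the \textit{hubs}, and a sequence of many edge-disjoint subgraphs, the \textit{cells}. Every vertex of a cell that is not a hub is \textit{private}: it lies in no other cell, and is joined to a hub within its own. Each cell has a bounded number of edge-ends at hubs, named in the same way in all cells.

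\medskip

Cut each rotation to make it a linear order. By Ramsey's theorem we may, and always do, pass to many of the cells so that each name has a fixed hub, and the order of a named end of cell $i$ and a named end of cell $j$ depends only on the names and the sign of $i-j$. Two names at the same hub are then either separated, with all ends of one preceding all ends of the other, or interleaved cell by cell. Interleaving is an equivalence relation, and its classes occupy disjoint intervals, which we call \textit{tracks}. Along a track the cells follow one another, in increasing or decreasing order; this is the \textit{direction} of the track. If two named ends always lie in a common interval, and these intervals are disjoint for different cells, then the two ends are on the same track.

We shall often form an array from many tuples of named vertices and edges, in which no edge is used by many tuples. By Ramsey's theorem again, we may assume that the same coincidences hold in every tuple, that the tuples are edge-disjoint, and that each named vertex is either common to all tuples or occurs in only one. The common vertices are made hubs.

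An \textit{ear} is a path in a cell whose ends are at hubs, possibly the same hub, and whose internal vertices are private. An edge between hubs is an ear. A \textit{long ear} is either an ear of length at least 3, or an ear of length 2 together with a 2-cycle on private vertices that crosses the ear at its middle vertex. Here \textit{crossing} means that the two pairs of edges alternate in the rotation.

\begin{lemma}\label{lem:array}
Let $G$ be a connected ribbon graph of genus at least $g$ with an array, and let $P,Q,R$ denote distinct tracks. If the cells contain any one of the following, then $G$ has a minor $H$:
\begin{itemize}
\item[(a)] a long ear;
\item[(b)] two ears of length $2$, with different middle vertices, whose four ends alternate on $P$;
\item[(c)] edges $e,e',e''$ to hubs, in this cyclic order at a private vertex, such that $e$ precedes $e'$ on $P$ and $e''$ does not end between them;
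\item[(d)] an ear of length $2$ from $P$ to $Q$, where $P$ and $Q$ have the same direction; or two ears of length $2$ from $P$ to $Q$, with different middle vertices, in the same order on both tracks;
\item[(e)] an ear of length $2$ from $P$ to $Q$, and an ear of length at most $2$ from $P$ to $R$;
\item[(f)] an ear of length $2$ with both ends on $P$, and an internally disjoint ear of length at most $2$ that starts between these ends and goes to $Q$;
\item[(g)] an edge from $P$ to $Q$ and an edge from $P$ to $R$, where $P$ and $Q$ have the same direction;
\item[(h)] three edges, in order $a,b,c$ on $P$ and $b,c,a$ on $Q$, where $P$ and $Q$ have the same direction.
\end{itemize}
\end{lemma}

\begin{proof}
We first set aside a subgraph that carries the genus. Choose a spanning forest with one hub in each component, which joins every private vertex to a hub within its own cell. By (F1), a bounded set of further edges extends it to a connected subgraph of genus $g$. Let $K$ consist of the hubs, these further edges, and the paths in the forest from their ends to the hubs. Then $K$ is connected and has genus $g$. Each of these paths uses at most one cell, so $K$ meets a bounded number of cells outside the hubs, and has a bounded number of ends at hubs. We can therefore keep many consecutive cells that meet $K$ only at hubs and have no end of $K$ among them on any track. Delete all other edges outside $K$.

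It now suffices, by Lemma~\ref{lem:buds}, to turn each group of five consecutive cells into a bud without changing $K$. Subscripts refer to the cells in a group, and we delete any edges of the group that we do not use.

We need one further operation. Suppose that two cells have corresponding ears of length at most 2 from $P$ to another track. Fold their ends on that track and, if they have length 2, fold their other two edges at the merged vertex. By (\ref{eq:fold}), the last fold splits the hub of $P$: the edges on $P$ between the two ears move to a new vertex, in the same order. Delete what remains of the ears. We call this \textit{cutting} with the two ears.

(a) Suppose first that both ends are on one track. An ear of length at least 3 is then a petal. Otherwise the ear has edges $e,e'$, in this order on the track, and middle vertex $(e\,c\,e'c')$. Folding $(e,c)$ to $m$ gives the twisted triple $c',m,e'$. If the ends are on different tracks, fold the ends of two ears on one of these tracks and delete the new edge. This gives a long ear with both ends on the other track.

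(b) If the ends are $a,b,a',b'$, folding $(b,a')$ to $m$ gives the twisted triple $a,m,b'$.

(c) If $e''$ ends on $P$, we have a twisted triple already. Otherwise fold $e_1''$ with $e_2''$ and delete the new edge. The merged vertex is $(e_1e_1'e_2e_2')$, which is also the cyclic order on $P$. Keep three of these edges.

(d) There are three ears with the same cyclic order on $P$ and $Q$. If the directions agree, take one from each of three cells. Otherwise take two from one cell and one from the next. Fold their three ends on $Q$ into one edge and delete it. This leaves a twisted triple on $P$.

(e) Cut with the ears to $R$ in cells 1 and 4. The ears to $Q$ in cells 2 and 3 now form a petal on $Q$.

(f) Cut with the ears to $Q$ in cells 1 and 2. The new vertex receives one end of each of the other two ears, and these form a petal on $P$.

(g) Cut with the edges to $R$ in cells 1 and 5. The edges to $Q$ in cells 2, 3 and 4 form a twisted triple on $Q$.

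(h) Number the cells so that both directions are increasing. Fold $(a_1,b_2)$ to $m$ on $Q$. This splits off the vertex $(m\,b_1c_1a_2)$, and $b_1,c_1,m$ form a twisted triple on $Q$.
\end{proof}

\section{The structure theorem}\label{sec:structure}

A \textit{burr} in a ribbon graph is a subgraph of one of three kinds: a cycle of length at least 4; three parallel edges with the same cyclic order at both ends; or two 2-cycles that share exactly one vertex and cross there. Burrs of the last two kinds are \textit{small}. A small burr has one face, of length at most 8.

\begin{lemma}\label{lem:burrs}
A connected ribbon graph of genus at least $g$ with many vertex-disjoint burrs has a minor $H$.
\end{lemma}

\begin{proof}
Take a spanning tree that contains a spanning tree of each burr, and extend it by $2g$ edges as in (F1). Call the ends of these edges \textit{special}, and forget the burrs that contain special vertices. Contract the other burrs, and let $T$ be the least subtree containing them and the special vertices. Either many burrs are leaves of $T$, or many lie along a path of $T$ whose internal nodes have degree 2 and are not special. We obtain a minor consisting of a connected subgraph $K$ of genus $g$ and many burrs, each meeting $K$ in just one vertex.

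In the first case, keep the burrs that are leaves. Each is attached by a single edge. Let $K$ consist of the remaining edges of the spanning tree that $T$ represents, together with the $2g$ further edges.

In the second case, keep every tenth burr on the path, and replace the others on it by the tree paths through them. The kept burrs are now linked by bare paths of length at least 10. By (F2), we may assume that each kept cycle has length between 4 and 8. Slide the path that leaves each burr along a face of the burr, until it reaches the vertex where the previous path enters. For a small burr, slide it into the same corner. Let $K$ be as in the first case, with the resulting bare path in place of the original one. This replacement does not change the genus.

We may assume that the burrs meet $K$ at $\alpha$-vertices, and merge these by (F3). The burrs now form an array with one hub, and the edges of a small burr at the hub are consecutive. Lemma~\ref{lem:array}(a), (b) or (c) applies.
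\end{proof}

We use the theorem of Erd\H{o}s and P\'osa \cite{ep}: in a graph with no $k$ disjoint cycles, some $O(k\log k)$ vertices meet every cycle.

\begin{lemma}\label{lem:main}
Let $D$ be connected, with $\gamma(D)\geq g$, no digon, and no ladder with $L=2g+30$ rungs. If $H$ is not a minor of $D$, then $|D|$ is bounded.
\end{lemma}

\begin{proof}
We bound in turn the matchings, the vertices and the edges of the views of $D$.

\medskip\noindent
\textit{Claim 1: In each view $G$, the size of a matching is bounded.}

By Lemma~\ref{lem:burrs}, some bounded set $S$ of vertices meets every burr. For cycles this is the Erd\H{o}s--P\'osa theorem, applied to the underlying simple graph; for small burrs, take the vertices of a maximal disjoint family. The simple graph underlying $G-S$ is then a forest $F$. In $G-S$, each parallel class has opposite cyclic orders at its two ends, and no two classes cross at a vertex.

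Let $A$ be the set of vertices of $F$ with an edge to $S$. Obtain $F^\circ$ from $F$ by deleting its isolated vertices and leaves, except that we keep one vertex from each two-vertex component, choosing it in $A$ if possible. The \textit{star} of $p\in F^\circ$ consists of $p$ and its deleted neighbours, which we call its leaves. An edge of $G$ at $p$ is \textit{active} unless it goes to a leaf of $p$ outside $A$. We observe:
\begin{itemize}
\item[$(*)$] A leaf $y\notin A$ of $p$ has at least two edges, and every gap between them in the rotation at $p$ contains an active edge.
\end{itemize}
For otherwise $y$ has degree 1 or, as classes do not cross, a smallest offending gap is empty and gives a face of length 2.

Let $p$ have degree at most 1 in $F^\circ$. We show that its star contains the interior of a long ear from $S$, ending either in $S$ or at the neighbour of $p$ in $F^\circ$. If $p$ has a leaf $y\notin A$, take active edges in two different gaps of $y$. They do not go to the same vertex of $F$, so at least one goes to $S$ or to a leaf in $A$. Extend them through such leaves to $S$. The resulting ear has length at least 3, or is crossed by a 2-cycle through $y$. If instead all leaves of $p$ are in $A$, go from $S$ through one of them to $p$. Continue to the neighbour of $p$ in $F^\circ$, or through a second leaf to $S$, or directly to $S$. One of these is possible by the definition of $F^\circ$.

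Now suppose that $G$ has a large matching, so that $F^\circ$ has many vertices. If many of them have degree at most 1, then $F^\circ$ has many isolated vertices, or many disjoint paths between vertices of degree 1, or a vertex $z$ with many paths to vertices of degree 1 that are disjoint apart from $z$. In each case the previous paragraph gives an array of long ears, with hubs $S$ or $S\cup\{z\}$. This contradicts Lemma~\ref{lem:array}(a).

So $F^\circ$ has a long path of vertices of degree 2. If many of their stars meet $A$, joining these stars in consecutive pairs again gives an array of long ears. Hence there is a subpath, with more than $L+2$ vertices, whose stars avoid $A$. At a vertex $p$ of this subpath, the active edges are the classes $X$ and $Y$ going to the left and right. By $(*)$, each leaf of $p$ has exactly two edges, which separate $X$ from $Y$. The rotation at $p$ therefore has the form
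\[
(X\,c_1\cdots c_s\,Y\,c_s'\cdots c_1'),
\]
where $c_i$ and $c_i'$ go to the same leaf. The class between neighbouring vertices of the subpath is thus consecutive at both ends, with opposite cyclic orders. As no face has length 2, it is a single edge, or a pair of edges in the same linear order at both ends.

Along the subpath we now have a sequence of single edges and pairs of edges, each joined to the next by exactly two corners. In $B(D)$, a single edge is a rung. A pair, with the two corners between its members, is a 4-cycle in which one of these corners faces left and the other faces right; these are two rungs. We obtain a ladder with $L$ rungs. This contradiction proves Claim 1.

\medskip

Fix a view $G$. By Claim 1 it has a bounded vertex cover $S$. Call the other vertices \textit{free}. A free vertex has degree at least 2 and all its neighbours are in $S$. In the next two claims, $S$ is included in the hubs of every array.

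\medskip\noindent
\textit{Claim 2: No rotation has many disjoint intervals, each beginning and ending with two edges to one free vertex $x$, with a different $x$ for each interval.}

Suppose otherwise, say at an $\alpha$-vertex. In each interval choose a minimal subinterval whose first and last edges $e\neq e'$ go to a common free vertex $y$. If $y$ is the same for many intervals, then Lemma~\ref{lem:array}(f) applies to the ear through $x$ and the edge $e$. So we may assume that $y$ is private. Let $P$ be the track of $e$ and $e'$.

Suppose that an edge $d$ lies between $e$ and $e'$. Its other end $z$ is not $y$, by minimality. If $z$ is a hub, then (f) applies. Otherwise $z$ has another edge $d'$, which by minimality is not in the subinterval. If $d'$ ends on $P$, then (b) applies, and if not, then (f) applies.

So $e'=\alpha e$. Since no face has length 2, the edge $e''=\beta e'$ differs from $e$. Now (c) applies to $e,e',e''$. This proves Claim 2.

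\medskip\noindent
\textit{Claim 3: The number of vertices of $G$ is bounded.}

Suppose that there are many free vertices, say $\beta$-vertices. Only a bounded number of them lie on faces of length 4, since otherwise these vertices and faces give a large matching in another view. For each remaining free $\beta$-vertex $x$, choose an edge $e$ at $x$ and put
\[
e'=\beta e,\qquad d^-=\alpha^{-1}e,\qquad c^-=\beta^{-1}d^-,\qquad d^+=\alpha e',\qquad c^+=\beta d^+.
\]
Thus $c^-,d^-,e,e',d^+,c^+$ are consecutive along a face. Let $z^\pm$ be the $\beta$-end of $d^\pm$, and form an array from these tuples. By Claim 2, no private vertex has two edges on the same track. So $e$ and $e'$ end on different tracks $P$ and $Q$. The edge $d^-$ immediately precedes $e$ on $P$, and $d^+$ immediately follows $e'$ on $Q$.

If $z^-$ or $z^+$ is a hub, then Lemma~\ref{lem:array}(e) applies, with $P$ and $Q$ exchanged if necessary. So both are private. The same part of that lemma, with Claim 2, shows that $c^-$ ends on $Q$ and $c^+$ ends on $P$. Claim 2 also shows that $z^\pm\ne x$. If $z^-=z^+$, it shows that $c^+=d^-$, and then the face has length 4. Hence $x$, $z^-$ and $z^+$ are the middle vertices of three different ears from $P$ to $Q$.

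By (d), the order of these three ears on $Q$ is the reverse of their order on $P$. But the ear immediately before $x$ on $P$ is that of $z^-$, while the ear immediately after $x$ on $Q$ is that of $z^+$. This contradiction proves Claim 3.

\medskip

Finally, suppose that $|D|$ is large. By Claim 3, many black vertices lie in the same cycle of each of $m_1^{-1}m_2$, $m_2^{-1}m_3$ and $m_3^{-1}m_1$. By Ramsey's theorem, we may assume that any two of their three cyclic orders are equal or opposite. Two must be equal. So some view has many edges $e_1,e_2,\dots$ between an $\alpha$-vertex $u$ and a $\beta$-vertex $v$, in the same order at both. Cut both rotations just before $e_1$. Let $I_j$ and $J_j$ be the intervals from $e_j$ to $e_{j+1}$ at $u$ and $v$. By thinning the sequence we may assume that each contains at least $L$ edges. All vertices of this view will be hubs.

Call $I_j$ \textit{increasing} if its edges all go to $v$ and appear there in the same order, and similarly for $J_j$. If both are increasing, then they are equal, and their edges are the rungs of a ladder. So, by symmetry, we may assume that many disjoint intervals $I_j$ are not increasing. If many of them contain an edge that does not go to $v$, then Lemma~\ref{lem:array}(g) applies.

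Otherwise many of them contain consecutive edges $f$ and $f'=\alpha f$ such that $f'$ precedes $f$ at $v$. Put $c=\beta^{-1}f$. Since no face has length 2, we have $c\ne f'$, and the order at $v$ is $f',c,f$. Form an array from the edges $e_j,f,f',c$. The tracks $P$ and $Q$ of $e_j$ at $u$ and $v$ have the same direction, and $f$ and $f'$ have ends on $P$. By (g), they also have ends on $Q$, and hence so does $c$. By (g) again, the other end of $c$ is on $P$. The order on $P$ is then $f,f',c$ or $c,f,f'$. In the first case (h) applies, and in the second it applies with $P$ and $Q$ exchanged. This completes the proof.
\end{proof}

\begin{thm}\label{thm:structure}
There is a computable function $f\ge1$ with the following property. Let $H$ and $D$ be alternating dimaps, with $D$ connected and $\gamma(D)\ge\gamma(H)$. If $H$ is not a minor of $D$, then every core $C$ of $D$ has $t(C)\le f(|H|)$. In particular, all but at most $f(|H|)$ vertices of $B(C)$ are covered by at most $f(|H|)$ disjoint ladders.
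\end{thm}

\begin{proof}
We may assume that $C$ has no digon, since otherwise it has two vertices. Apply Lemma~\ref{lem:ladder}(b) as long as possible. The resulting minor $C'$ satisfies the hypotheses of Lemma~\ref{lem:main}, so $t(C)\le t(C')\le2|C'|$ is bounded. Take the largest bound over all $H$ with the given number of edges.
\end{proof}

\noindent\textbf{Problem}

Can $f$ be taken to be a polynomial?

\section{Width}\label{sec:width}

We now show that the structure in Theorem~\ref{thm:structure} does exclude a minor, and express the theorem in terms of one parameter.

\medskip\noindent\textbf{Definition}

A \textit{frame} of a connected alternating dimap $D$ pairs the black vertices of $B(D)$ with the white ones and, in each pair, matches the three half-edges at one vertex with the three at the other by \textit{links}. Paired vertices need not be adjacent, and links need not respect colours. The edges and links together form disjoint cycles on the half-edges. If $c$ is the greatest number of cycles given by any frame, the \textit{width} of $D$ is $w(D)=2|D|+1-c$.

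\begin{lemma}\label{lem:monotone}
If $D'$ is a nonempty connected minor of a connected $D$, then $w(D')\le w(D)$.
\end{lemma}

\begin{proof}
A reduction that disconnects is the deletion of a bridge in some view. Either side of the bridge can instead be obtained by deleting edges one at a time without disconnecting. So we may assume that $D'$ is obtained by reducing one edge $xy$, say of colour 1.

Take an optimal frame of $D$. For each colour in turn, delete the half-edges of that colour at $x$ and $y$. Join their two partners by an edge, and their two partners by a link, wherever they are not partners of each other. The result is a frame of $D'$, and does not depend on the order of the colours. A step loses one cycle if the two half-edges lie on different cycles or form a cycle by themselves. Otherwise it loses none.

Suppose that three cycles are lost. Taking colour 1 first shows that its two half-edges are linked, so $x$ is paired with $y$. The two half-edges of the colour taken last are then linked when we reach them. To lose a cycle, they must also form an edge. As either of the colours 2 and 3 may be taken last, $x$ and $y$ are joined in all three colours, and $D'$ is empty. So at most two cycles are lost, while $|D'|=|D|-1$.
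\end{proof}

\begin{lemma}\label{lem:width}
Let $D$ be connected, with a core $C$.

(a) $w(D)\le2t(C)+1$.

(b) Some $2w(D)$ or fewer edges of $B(D)$ meet every subdivision of $K_4$.
\end{lemma}

\begin{proof}
(a) Inserting a digon extends any frame by one pair and two cycles, so it suffices to treat $C$. Put $t=t(C)$. Pair the inner vertices along their rungs, of which there are $r=|C|-t/2$. At most $3t$ edges join inner vertices to others, so at least $r-3t/4$ of the 4-cycles contain two of these rungs. Choose links so that each of the rungs forms a cycle by itself, and so do the other two edges of each of these 4-cycles. Complete the frame arbitrarily. It has at least $2r-3t/4$ cycles, so $w(C)\le 7t/4+1$.

(b) Given an optimal frame, form a graph $N$ whose nodes are the pairs and the cycles, with one edge for each link, joining its pair to its cycle. Then $N$ is connected, with cycle rank $3|D|-(|D|+c)+1=w(D)$.

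Suppose that a circuit of $N$ passes through a cycle $Z$ of the frame, using two of its links. Choose an edge of $B(D)$ on each of the two arcs of $Z$ between these links, and exchange their white ends, ignoring colours. This splits $Z$ in two, keeps $N$ connected, and lowers its cycle rank by one. After $w(D)$ exchanges, $N$ is a tree.

Every pair has degree 3 in this tree, so some pair is adjacent to two leaves. That pair is a digon, and removing it leaves a frame whose graph is again a tree. So the new cubic graph is built from a triple edge by inserting digons. It is therefore series-parallel, and it contains all but at most $2w(D)$ edges of $B(D)$.
\end{proof}

Let $\Phi_n$ be the alternating dimap of genus zero whose first view consists of $n$ petals of length 4 at one $\alpha$-vertex. Each petal contributes to $B(\Phi_n)$ a cube with one edge deleted, and this contains a subdivision of $K_4$. So $w(\Phi_n)\ge n/2$.

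\begin{thm}\label{thm:grid}
Let $D$ be connected, with $w(D)>2f(|H|)+1$. Then $H$ is a minor of $D$ if and only if $\gamma(H)\le\gamma(D)$. The same holds if $B(D)$ contains more than $4f(|H|)+2$ disjoint subdivisions of $K_4$.

A set of connected alternating dimaps has bounded width if and only if some alternating dimap of genus zero is a minor of none of them.
\end{thm}

\begin{proof}
The first two statements follow from Theorem~\ref{thm:structure} and Lemma~\ref{lem:width}. So does the sufficiency in the last. For its necessity, Lemma~\ref{lem:monotone} shows that $\Phi_{2k+1}$ is not a minor of any connected alternating dimap of width at most $k$.
\end{proof}

Large genus cannot replace large width here. A long twisted ladder whose ends are joined to close it up has large genus, but all its vertices are inner, so its width is at most 1.

\section{Testing for minors}\label{sec:testing}

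Theorem~\ref{thm:structure} reduces minor testing to graphs of bounded treewidth. This is not yet enough, because a minor is defined by an arbitrarily long sequence of operations that do not commute. We show that a bounded number of larger steps suffices.

Let $\K_k$ be the class of alternating dimaps in which each component is obtained by inserting digons into a bicubic map whose vertices, with at most $k$ exceptions, are covered by at most $k$ disjoint ladders. The treewidth of $B(D)$ is $O(k)$ for $D\in\K_k$.

A \textit{step} is one of the following operations on $B=B(D)$:
\begin{itemize}
\item[(i)] reduce an edge;
\item[(ii)] delete a set $Z$ of vertices such that at most two edges leave each component of $B[Z]$, and join the loose ends left by each component;
\item[(iii)] excise a ladder.
\end{itemize}
Each step gives a minor. For (iii) this is Lemma~\ref{lem:ladder}(a). In (ii), some colour does not leave a given component, so the component has equally many black and white vertices. Hence no edge leaves it, or two edges of the same colour leave it, one from a black vertex and one from a white. Reducing all its edges of another colour has the required effect.

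We use the theorems of Higman \cite{higman} and Kruskal \cite{kruskal}. Finite words over a well-quasi-order are well-quasi-ordered by subsequence embedding, and finite ordered trees with labels from a finite set are well-quasi-ordered by homeomorphic embedding.

\begin{lemma}\label{lem:basis}
For every $\U\subseteq\K_k$ there are a finite $\U_0\subseteq\U$ and a number $r$ such that each member of $\U$ can be turned into a member of $\U_0$ in at most $r$ steps.
\end{lemma}

\begin{proof}
The digons inserted on an edge are described by an ordered ternary tree. If there are none, the tree is a leaf. Otherwise its root is the first digon from the black end of the edge, and its three subtrees describe the two parallel edges of that digon, in order of colour, and the rest of the original edge. Label each node by the colour of the edge it describes.

Suppose that a tree $T$ embeds in a tree $T'$ with the same root colour. We claim that $T'$ can be turned into $T$ using at most two steps for each node of $T$. If $T$ is a leaf, use one step (ii). Otherwise consider the path from the root of $T'$ to the image of the root of $T$. One step (ii) removes all the branches off this path, and all the digons at which the path continues along the rest of an edge. The other digons on the path form a ladder whose end cuts have the same colour, which we excise. Now treat the three subtrees by induction.

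Next we encode a connected member of $\K_k$. Count the first and last rung of each ladder among the exceptional vertices. There are then finitely many possibilities for the \textit{template}, which records these vertices, the coloured edges between them, the places where the remaining ladders are attached, and the types of their end cuts. Encode each ladder by a word with one letter for each rung. The letter records the types of the two cuts at the rung, and the trees on the rung and on the two edges of the following cut. List the trees on all other edges in a tuple.

Write $X\preceq Y$ if $X$ and $Y$ have the same template, and each word and each listed tree of $X$ embeds in the corresponding one of $Y$. Letters are compared by equality of types and embedding of trees. Extend $\preceq$ to disconnected graphs by embedding their lists of components. By Higman's and Kruskal's theorems, this is a well-quasi-order on encodings.

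If $X\preceq Y$, then $Y$ can be turned into $X$ in $O(|X|+1)$ steps. One step removes the unmatched components and the trees on unmatched letters. Each maximal run of unmatched letters lies between two cuts that have the type of one and the same cut of $X$, so it can be excised. The matched trees are dealt with as above. We may therefore take $\U_0$ to be a finite set of minimal members of $\U$, after choosing one encoding for each member.
\end{proof}

We regard $B(D)$ as a logical structure on its vertices, with a predicate for the black vertices and a relation for each colour. We use three standard facts about monadic second-order (MSO) logic; see \cite{courcelle,ce} and, for the tree decomposition in (M3), \cite{bodlaender}. All three are effective.
\begin{itemize}
\item[(M1)] The set of structures having some image that satisfies a given MSO sentence, under an MSO transduction with parameters, is MSO-definable.
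\item[(M2)] It is decidable whether some graph generated by a given hyperedge replacement grammar satisfies a given MSO sentence.
\item[(M3)] An MSO sentence can be evaluated in linear time on graphs of bounded treewidth.
\end{itemize}

\begin{thm}\label{thm:testing}
There are a computable function $h$ and an algorithm that, given nonempty alternating dimaps $H$ and $D$, decides whether $H$ is a minor of $D$ in time $h(|H|)\,|D|$.
\end{thm}

\begin{proof}
First let $D$ be connected. Compute $\gamma(D)$, a core $C$, and $t(C)$, in linear time. If $\gamma(D)<\gamma(H)$, the answer is no. Otherwise, if $t(C)>f(|H|)$, the answer is yes, by Theorem~\ref{thm:structure}.

In the remaining case, put $n=4f(|H|)+3$ and $k=f(4n)$. By Lemma~\ref{lem:width} we have $w(D)<n/2$, so $\Phi_n$ is not a minor of $D$. By Theorem~\ref{thm:structure}, every minor of $D$ belongs to $\K_k$.

Let $\U_r$ be the set of alternating dimaps that can be turned into $H$ in at most $r$ steps. A step is an MSO transduction: its parameters are the reduced edge, the set $Z$, or the vertices and rungs of the ladder, and the new edges are definable from these. (A set of edges is coded by three sets of black vertices.) By (M1), we can compute a sentence defining $\U_r$.

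The class $\K_k$ is generated by a hyperedge replacement grammar that can be computed from $k$, with nonterminals for a disjoint union, a ladder with given end types, and an edge of given colour on which digons may be inserted. By (M2), we can therefore test, for $r=0,1,2,\dots$, whether
\begin{equation}\label{eq:stable}
\U_{r+1}\cap\K_k=\U_r\cap\K_k .
\end{equation}
The search ends. Indeed, Lemma~\ref{lem:basis}, applied to the members of $\K_k$ that have a minor $H$, shows that they all lie in one $\U_r$. The value of $r$ found depends only on $H$.

We claim that $H$ is a minor of $D$ if and only if $D\in\U_r$. Take a shortest sequence of steps from $D$ to $H$. If it has more than $r$ steps, then the graph $r+1$ steps from the end lies in $\U_{r+1}\cap\K_k$. By (\ref{eq:stable}) it lies in $\U_r$, so the sequence was not shortest. This proves the claim, and (M3) decides whether $D\in\U_r$ in linear time.

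For general $D$, test each component of $D$ against each nonempty union of components of $H$. Reductions act on one component at a time, so it remains to decide whether the components of $H$ can be distributed among those of $D$. One pass through the components of $D$ does this, if we record which sets of components of $H$ can be placed so far.
\end{proof}

\begin{cor}\label{cor:classes}
Let $\mathcal{A}$ be a minor-closed class that does not contain every alternating dimap. There are integers $g\ge-1$ and $k$ such that $\mathcal{A}$ contains every connected alternating dimap of genus at most $g$, and all its other connected members have width at most $k$. Membership of a connected alternating dimap in $\mathcal{A}$ can be decided in linear time.
\end{cor}

\begin{proof}
Every alternating dimap is a minor of a connected one. So we may choose a connected $H\notin\mathcal{A}$ of least genus, say $g+1$. The first statement follows from Theorem~\ref{thm:grid}. For the second, put $l=f(|H|)$. Accept if the genus is at most $g$. Otherwise reject if a core $C$ has $t(C)>l$. The remaining inputs lie in $\K_l$. By Lemma~\ref{lem:basis}, applied to $\K_l\setminus\mathcal{A}$, such an input is outside $\mathcal{A}$ precisely when it has a minor in a certain fixed finite set. Apply Theorem~\ref{thm:testing}.
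\end{proof}

Some restriction on $H$ is needed in Theorem~\ref{thm:testing}, unless $\mathrm{P}=\mathrm{NP}$.

\begin{propn}
Given $H$ and $D$, it is NP-complete to decide whether $H$ is a minor of $D$, even when $D$ has genus zero.
\end{propn}

\begin{proof}
A sequence of reductions and an isomorphism form a certificate. For hardness, take an instance $a_1,\dots,a_{3n}$ of the strongly NP-complete problem 3-Partition \cite{gj}, with $\sum a_i=nb$ and $b/4<a_i<b/2$. Let the first view of $D$ consist of $n$ paths of length $2b-1$, and that of $H$ of paths of lengths $2a_i-1$. A solution gives $H$ by deleting two edges from each path of $D$. Conversely, no reduction increases the number of edges plus the number of components. So the components of $H$ that come from any one path of $D$ satisfy $\sum2a_i\le2b$, and they give a solution.
\end{proof}

\noindent\textbf{Problem}

Find a minor test whose running time has an explicit, elementary dependence on $|H|$.

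\end{document}
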